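\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\Done}{\mathcal{D}_{\mathrm{1D}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Str}{\mathsf{Str}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Sp}{Sp}

\title[Thin relativistic waveguides]{A short proof of the thin width limit for relativistic quantum waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

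\begin{document}

\begin{abstract}
Borrelli, Briet, Krej\v{c}i\v{r}\'ik and Ourmi\`eres-Bonafos showed that the renormalized Dirac operator with infinite mass boundary conditions in a thin curved strip converges, in the norm resolvent sense, to a free Dirac operator on the line. We derive this theorem, with the same rate and an explicit constant, from a single sum-of-squares inequality. We also prove the two other theorems of their paper, on the essential spectrum and on the large mass limit. The latter is obtained from Green's formula, under weaker hypotheses and with a rate.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations and state of the art}
A relativistic particle of mass $m$ confined near a planar curve can be described by the Dirac operator in a strip of width $2\eps$, with infinite mass boundary conditions. The spectral analysis of this model began in \cite{BBKO}. The central result there, \cite[Thm.~4]{BBKO}, identifies the effective Hamiltonian as $\eps\to0$: it is the free Dirac operator on the line with mass $2m/\pi$, whatever the curvature.

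Later works deal with the finer question of eigenvalue asymptotics, either by the min-max principle for the square of the operator \cite{BKO,Ker} or by pseudodifferential calculus \cite{LOR}. For the resolvent convergence we know of no proof other than the original one. That proof first treats the straight strip, by a block operator matrix, a Schur complement and two Neumann series. A third Neumann series adds the curvature. It rests on a long technical lemma, which uses the matrix elements coupling the first transverse mode to all the others and an expansion of the first transverse eigenvalue with respect to the mass.

The purpose of this paper is to remove all of these steps. We regard the mass and the curvature together as a source term. The operator which remains is a direct sum of free Dirac operators on the line, so the squared norm of its image is a sum of squares. This controls the longitudinal derivative and the higher transverse modes at once. Projecting the resolvent equation onto the lowest pair of modes then finishes the proof.

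Several ingredients are borrowed. The straightening of the waveguide, the pairing of transverse modes and the perturbation arguments of Section~\ref{sec:curved} come from \cite{BBKO}, and we write the gauge transform as in \cite{LOR}. They are proved again here, so that no result of these papers is assumed. The cancellation of cross terms behind the sum of squares also occurs in \cite{BBKO}, as one step of the technical lemma, and its unrenormalized version is used in \cite[\S4.2]{LOR} to absorb the curvature in elliptic estimates for eigenfunctions. Our point is that this cancellation suffices for the whole theorem. Related abstract schemes are the scaling limits of anticommuting operators of \cite{Arai} and the dimensional reduction of \cite{KRRS}.

We also shorten the proof of the large mass limit \cite[Thm.~9]{BBKO}, which originally combines IMS localization with a compactness argument from \cite{ALR}. Our argument adapts the classical boundary penalty method \cite{Bab}; see \cite{BD} for large coupling limits in general. For three-dimensional domains with compact boundary, a norm resolvent non-relativistic limit was obtained in \cite{BFHS} by boundary integral methods.

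\subsection{Geometrical setting and standing hypotheses}
We keep the setting of \cite{BBKO}. Let $\gamma:\R\to\R^2$ be an injective $C^3$ unit-speed curve with image $\Gamma$. Its normal $\nu$ is the rotation of $\gamma'$ by $\pi/2$, and its curvature is given by $\gamma''=\kappa\nu$. For $\eps>0$ put
\[
\Str:=\R\times(-1,1),\qquad \Phi_\eps(s,t):=\gamma(s)+\eps t\nu(s),\qquad \Omega_\eps:=\Phi_\eps(\Str).
\]
The standing hypotheses are:
\begin{enumerate}[label=(\Alph*)]
\item\label{A} $\kappa(s)\to0$ as $|s|\to\infty$;
\item\label{B} $\kappa'$ is bounded;
\item\label{C} $\eps\|\kappa\|_\infty<\frac12$ and $\Phi_\eps$ is injective on $\Str$.
\end{enumerate}
Thus $\Phi_\eps$ is a diffeomorphism onto $\Omega_\eps$ with Jacobian $\eps g$, where
\[
g(s,t):=1-\eps t\kappa(s)\in(\tfrac12,\tfrac32).
\]
Boundary values on $\partial\Omega_\eps$ are the traces at $t=\pm1$, where the outer normal is $\nu_\eps=\pm\nu$. Inner products are linear in the first argument, and unlabelled norms are $L^2$ norms or the associated operator norms.

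\subsection{Main results}
With the Pauli matrices
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}
\]
and $\sigma\cdot x:=\sigma_1x_1+\sigma_2x_2$, the Hamiltonian of mass $m\geq0$ is
\begin{align*}
\cD_\Gamma(\eps,m)&:=-i\sigma\cdot\nabla+m\sigma_3,\\
\dom\cD_\Gamma(\eps,m)&:=\{\psi\in H^1(\Omega_\eps,\C^2):\ -i\sigma_3(\sigma\cdot\nu_\eps)\psi=\psi\text{ on }\partial\Omega_\eps\}.
\end{align*}
Its basic properties are those of \cite[Thm.~2]{BBKO}.

\begin{thm}\label{thm:ess}
The operator $\cD_\Gamma(\eps,m)$ is self-adjoint, its spectrum is invariant under $\lambda\mapsto-\lambda$, and
\[
\Sp_{\mathrm{ess}}\cD_\Gamma(\eps,m)=\big\{\lambda\in\R:\ \lambda^2\geq m^2+\eps^{-2}E_1(m\eps)\big\}.
\]
Here $E_1(\mu)$ is the only solution of $\mu\sin(2\sqrt E)+\sqrt E\cos(2\sqrt E)=0$ in $[\frac{\pi^2}{16},\frac{\pi^2}4)$.
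\end{thm}

To let $\eps$ vary, one passes to the fixed space $\cH:=L^2(\Str,\C^2)$. For $\mu\geq0$ consider the transverse operator
\[
\cT_\mu:=-i\sigma_2\partial_t+\mu\sigma_3,\qquad
\dom\cT_\mu:=\{\phi\in H^1((-1,1),\C^2):\ \phi_2(\pm1)=\mp\phi_1(\pm1)\},
\]
which also acts in $\cH$ through the variable $t$. Set
\[
A:=-i\sigma_1\partial_s,\qquad
W:=\frac{\eps t\kappa}{g}\,A-i\sigma_1\frac{\eps t\kappa'}{2g^2}.
\]

\begin{prop}\label{prop:equiv}
The operator $\cD_\Gamma(\eps,m)$ is unitarily equivalent to
\[
\cE_\Gamma(\eps,m):=A+\eps^{-1}\cT_0+m\sigma_3+W
\]
on the domain $\fD:=\{u\in H^1(\Str,\C^2):\ u_2(\cdot,\pm1)=\mp u_1(\cdot,\pm1)\}$.
\end{prop}

This is the operator denoted by the same symbol in \cite[Prop.~3]{BBKO}.

\subsubsection{Thin waveguide regime $\eps\to0$}
For $M\geq0$ let $\Done(M):=-i\sigma_1\partial_s+M\sigma_3$ on $H^1(\R,\C^2)$. Its symbol $\xi\sigma_1+M\sigma_3$ is Hermitian, traceless, and has square $\xi^2+M^2$. Hence $\Done(M)$ is self-adjoint, its spectrum is $\{\lambda\in\R:|\lambda|\geq M\}$, and
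\begin{equation}\label{eq:1D}
\|\Done(M)v\|^2=\|v'\|^2+M^2\|v\|^2 .
\end{equation}
Let $P^\pm$ be the spectral projectors of $\cT_0$ onto $\{\pm\lambda>0\}$, acting in $\cH$. The functions
\[
\varphi^+(t):=\frac1{\sqrt2}\begin{pmatrix}\cos(\pi t/4)\\-\sin(\pi t/4)\end{pmatrix},\qquad \varphi^-:=\sigma_1\varphi^+
\]
are orthonormal eigenfunctions of $\cT_0$ with eigenvalues $\pm\pi/4$. They define an isometry and an orthogonal projector,
\[
J:L^2(\R,\C^2)\to\cH,\quad (Jv)(s,t):=v_1(s)\varphi^+(t)+v_2(s)\varphi^-(t),\qquad \Pi^\perp:=1-JJ^*.
\]
With $F:=\Pi^\perp\cH$, the map $Vu:=(J^*u,\Pi^\perp u)$ is unitary from $\cH$ onto $L^2(\R,\C^2)\oplus F$. The main theorem is \cite[Thm.~4]{BBKO}, with its remainder $\mathcal O(\eps)$ made explicit.

\begin{thm}[Thin width limit]\label{thm:thin}
Let $m\geq0$, $m_e:=\frac2\pi m$ and $c:=2\|\kappa\|_\infty+2\|\kappa'\|_\infty$. If $c\eps\leq\frac12$, then
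\[
\Big\|V\Big(\cE_\Gamma(\eps,m)-\frac{\pi}{4\eps}(P^+-P^-)-i\Big)^{-1}V^{-1}-(\Done(m_e)-i)^{-1}\oplus0\Big\|
\leq2(1+m)(1+m+c)\,\eps .
\]
\end{thm}

\subsubsection{Large mass regime $m\to+\infty$}
Let $\cL_\Gamma(\eps)$ be the Dirichlet Laplacian in $L^2(\Omega_\eps,\C^2)$. The min-max values of a lower semibounded self-adjoint operator $H$ with closed form $q$ are
\[
\mu_n(H):=\inf_{\substack{G\subset\dom q\\ \dim G=n}}\ \sup_{u\in G,\ \|u\|=1}q(u),\qquad n\geq1.
\]

\begin{thm}[Large mass limit]\label{thm:mass}
Fix $\eps$ and write $H_m:=\cD_\Gamma(\eps,m)^2-m^2$ and $\cL:=\cL_\Gamma(\eps)$. Then $H_m\geq0$, and there is $C>0$ such that for all $m>0$ and $n\geq1$
\begin{gather}
0\leq(H_m+1)^{-1}-(\cL+1)^{-1}\leq\frac Cm,\label{eq:massres}\\
0\leq\mu_n(\cL)-\mu_n(H_m)\leq\frac Cm\big(1+\mu_n(\cL)\big)^2.\label{eq:massmu}
\end{gather}
\end{thm}

In \cite[Thm.~9]{BBKO} the convergence $\mu_n(H_m)\to\mu_n(\cL)$ is obtained without a rate, assuming in addition that $\gamma\in C^4$ and that $\kappa'$ and $\kappa''$ vanish at infinity.

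\subsection{Outline of the paper}
Section~\ref{sec:straight} separates variables in the straight strip. Section~\ref{sec:curved} proves Proposition~\ref{prop:equiv} and Theorem~\ref{thm:ess}. The new proof of Theorem~\ref{thm:thin} is in Section~\ref{sec:thin}, and that of Theorem~\ref{thm:mass} is in Section~\ref{sec:mass}.

\section{Straight waveguides}\label{sec:straight}

\subsection{The transverse operator}

\begin{lem}\label{lem:trans}
For $\mu\geq0$ the operator $\cT_\mu$ is self-adjoint. It has an orthonormal basis of eigenfunctions $(\varphi_j^\pm)_{j\geq0}$ with
\[
\cT_\mu\varphi_j^\pm=\pm\lambda_j\varphi_j^\pm,\qquad \varphi_j^-=\sigma_1\varphi_j^+,\qquad \sqrt{\mu^2+E_1(\mu)}=\lambda_0<\lambda_1<\cdots.
\]
If $\mu=0$, then $\lambda_j=\frac\pi4+\frac{j\pi}2$ and one may take $\varphi_0^\pm=\varphi^\pm$.
\end{lem}

\begin{proof}
Elements $\psi$ of the adjoint domain belong to $H^1$, as one sees by testing against $C_0^\infty$. Integration by parts produces the boundary term $[\phi_1\overline{\psi_2}-\phi_2\overline{\psi_1}]_{-1}^1$, which vanishes for all $\phi\in\dom\cT_\mu$ exactly when $\psi_2(\pm1)=\mp\psi_1(\pm1)$. So $\cT_\mu$ is self-adjoint, and its resolvent is compact by Rellich's theorem. The matrix $\sigma_1$ preserves $\dom\cT_\mu$ and anticommutes with $\cT_\mu$, so it exchanges the eigenspaces of $\lambda$ and $-\lambda$.

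The equation $\cT_\mu\phi=\lambda\phi$ reads $\phi_1'=(\mu+\lambda)\phi_2$, $\phi_2'=(\mu-\lambda)\phi_1$. Let $k^2=\lambda^2-\mu^2$. The solutions satisfying the condition at $t=-1$ are the multiples of
\[
\cos\big(k(t+1)\big)\begin{pmatrix}1\\1\end{pmatrix}+\frac{\sin\big(k(t+1)\big)}k\begin{pmatrix}\mu+\lambda\\\mu-\lambda\end{pmatrix},
\]
understood by continuity if $k=0$. Hence the eigenvalues are simple, and the condition at $t=1$ becomes
\[
\cos 2k+\mu\,\frac{\sin2k}k=0.
\]
The left side is positive when $k^2<\pi^2/16$, imaginary $k$ included. On $[\frac\pi4,\frac\pi2]$ it decreases strictly from $4\mu/\pi$ to $-1$. Thus $E_1(\mu)$ is well defined and is the least admissible value of $k^2$. For $\mu=0$ the equation is $\cos2\lambda=0$.
\end{proof}

\subsection{The operator in the straight strip}
For $u\in\cH$ define $u^{(j)}\in L^2(\R,\C^2)$ by
\[
u^{(j)}(s):=\big(\langle u(s,\cdot),\varphi_j^+\rangle,\ \langle u(s,\cdot),\varphi_j^-\rangle\big)^\top.
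\]
By Lemma~\ref{lem:trans}, the map $u\mapsto(u^{(j)})_{j\geq0}$ is unitary from $\cH$ onto $\bigoplus_{j\geq0}L^2(\R,\C^2)$.

\begin{lem}\label{lem:modes}
This map transforms $A+\eps^{-1}\cT_\mu$, with domain $\fD$, into $\bigoplus_{j\geq0}\Done(\lambda_j/\eps)$.
\end{lem}

\begin{proof}
Since $|\cT_0\phi|=|\phi'|$, the graph norm of $\cT_\mu$ is equivalent to the $H^1$ norm. Hence $u\in\fD$ if and only if $\partial_su\in\cH$ and $u\in L^2(\R,\dom\cT_\mu)$. By Parseval's identity, this means that all $u^{(j)}$ are in $H^1$ and
\[
\sum_{j\geq0}\big(\|\partial_su^{(j)}\|^2+\lambda_j^2\|u^{(j)}\|^2\big)<\infty .
\]
By \eqref{eq:1D} this describes the domain of the direct sum. The actions agree because $(\sigma_1u)^{(j)}=\sigma_1u^{(j)}$ and $(\cT_\mu u)^{(j)}=\lambda_j\sigma_3u^{(j)}$.
\end{proof}

\section{First properties in curved waveguides}\label{sec:curved}

\subsection{Straightening}

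\begin{proof}[Proof of Proposition~\ref{prop:equiv}]
Write $\gamma'=(\cos\theta,\sin\theta)$, so that $\theta'=\kappa$. The unitary matrix $Q:=e^{i\theta\sigma_3/2}$ commutes with $\sigma_3$ and satisfies
\[
Q(\sigma\cdot\gamma')Q^*=\sigma_1,\qquad Q(\sigma\cdot\nu)Q^*=\sigma_2 .
\]
The map $U\psi:=\sqrt{\eps g}\,Q\,(\psi\circ\Phi_\eps)$ is unitary from $L^2(\Omega_\eps,\C^2)$ onto $\cH$. It identifies the two $H^1$ spaces because $\kappa$, $\kappa'$ and $1/g$ are bounded. For $u=U\psi$ the boundary condition at $t=\pm1$ becomes $u=\mp i\sigma_3\sigma_2u=\mp\sigma_1u$, which is the one in $\fD$. Finally, $\nabla=\gamma'g^{-1}\partial_s+\nu\,\eps^{-1}\partial_t$ gives
\[
U(-i\sigma\cdot\nabla)U^{-1}
=-\frac{i\sigma_1}g\Big(\partial_s+\frac{\eps t\kappa'}{2g}-\frac{i\kappa}2\sigma_3\Big)-\frac{i\sigma_2}\eps\Big(\partial_t+\frac{\eps\kappa}{2g}\Big).
\]
The contributions of the last terms of the two brackets cancel, since $\sigma_1\sigma_3=-i\sigma_2$. What is left is $A+W+\eps^{-1}\cT_0$.
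\end{proof}

\subsection{Self-adjointness and essential spectrum}
From the definition of $W$ and \ref{C},
\begin{equation}\label{eq:W}
\|Wu\|\leq2\eps\|\kappa\|_\infty\|\partial_su\|+2\eps\|\kappa'\|_\infty\|u\|,\qquad u\in\fD.
\end{equation}
Moreover $W=aA+Aa$ with the real function $a:=\frac12(g^{-1}-1)$, so $W$ is symmetric.

We use two textbook results. By the Kato--Rellich theorem, a symmetric perturbation with relative bound less than one preserves self-adjointness \cite[Thm.~V.4.3]{Kato}. By Weyl's theorem, self-adjoint operators whose resolvents at $i$ differ by a compact operator have the same essential spectrum \cite[Thm.~XIII.14]{RS}.

\begin{proof}[Proof of Theorem~\ref{thm:ess}]
Write $\cE_\Gamma(\eps,m)=\cE_0+W$ with $\cE_0:=A+\eps^{-1}\cT_{m\eps}$. By Lemma~\ref{lem:modes} and \eqref{eq:1D}, the operator $\cE_0$ is self-adjoint on $\fD$ and $\|\partial_su\|\leq\|\cE_0u\|$. Its spectrum is $\{|\lambda|\geq\lambda_0/\eps\}$, which is the set in the statement and has no isolated points. Since $2\eps\|\kappa\|_\infty<1$, \eqref{eq:W} shows that $\cE_\Gamma(\eps,m)$ is self-adjoint on $\fD$.

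Let $R_0$ and $R$ be the resolvents of $\cE_0$ and $\cE_\Gamma(\eps,m)$ at $i$. Then
\[
R_0-R=R_0WR=(aR_0^*)^*(AR)+(AR_0^*)^*(aR).
\]
By the closed graph theorem, $R$ and $R_0^*$ are bounded from $\cH$ to $H^1(\Str,\C^2)$. From $H^1(\Str,\C^2)$ to $\cH$, the operator $A$ is bounded, and multiplication by $a$ is compact by \ref{A} and Rellich's theorem. So $R_0-R$ is compact and the essential spectra coincide.

The spectrum is symmetric because the antiunitary map $u\mapsto\sigma_1\overline u$ preserves $\fD$ and anticommutes with each of $A$, $\cT_0$, $\sigma_3$ and $W$.
\end{proof}

\section{Thin waveguide limit}\label{sec:thin}

The renormalized operator is a bounded symmetric perturbation of $\cE_\Gamma(\eps,m)$, so it is self-adjoint on $\fD$. We split it as
\[
\cC:=\cE_\Gamma(\eps,m)-\frac\pi{4\eps}(P^+-P^-)=K+m\sigma_3+W,\qquad
K:=A+\frac1\eps\Big(\cT_0-\frac\pi4(P^+-P^-)\Big).
\]

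\begin{proof}[Proof of Theorem~\ref{thm:thin}]
\textbf{Step 1: a sum of squares.}
Use Lemma~\ref{lem:modes} with $\mu=0$, so that $u^{(0)}=J^*u$. The operator $P^+-P^-$ acts on each $u^{(j)}$ as $\sigma_3$. Therefore
\begin{equation}\label{eq:K}
(Ku)^{(j)}=\Done\Big(\frac{j\pi}{2\eps}\Big)u^{(j)},\qquad j\geq0,\quad u\in\fD.
\end{equation}
Summing \eqref{eq:1D} over $j$, and using $j\pi/2\geq1$ for $j\geq1$, we get
\begin{equation}\label{eq:key}
\|(K-i)u\|^2=\|u\|^2+\|Ku\|^2\geq\|u\|^2+\|\partial_su\|^2+\eps^{-2}\|\Pi^\perp u\|^2 .
\end{equation}

\textbf{Step 2: an a priori bound.}
Let $f\in\cH$ and $u:=(\cC-i)^{-1}f\in\fD$. Then $\|u\|\leq\|f\|$ and
\begin{equation}\label{eq:res}
(K-i)u=f-m\sigma_3u-Wu .
\end{equation}
Put $X:=\|(K-i)u\|$. By \eqref{eq:key} and \eqref{eq:W},
\begin{equation}\label{eq:small}
\|\Pi^\perp u\|\leq\eps X,\qquad\|Wu\|\leq c\eps X .
\end{equation}
Hence \eqref{eq:res} gives $X\leq(1+m)\|f\|+\frac12X$, that is, $X\leq2(1+m)\|f\|$.

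\textbf{Step 3: projection.}
Pointwise in $t$ we have $\langle\sigma_3\varphi^\pm,\varphi^\pm\rangle_{\C^2}=\pm\frac12\cos\frac{\pi t}2$ and $\langle\sigma_3\varphi^+,\varphi^-\rangle_{\C^2}=0$. Integration gives $J^*\sigma_3J=\frac2\pi\sigma_3$. Apply $J^*$ to \eqref{eq:res}, use \eqref{eq:K} with $j=0$, and write $u=JJ^*u+\Pi^\perp u$ in the mass term:
\[
(\Done(m_e)-i)J^*u=J^*f-J^*\big(m\sigma_3\Pi^\perp u+Wu\big).
\]
In terms of $R_e:=J(\Done(m_e)-i)^{-1}J^*$, this says
\[
u-R_ef=\Pi^\perp u-R_e\big(m\sigma_3\Pi^\perp u+Wu\big).
\]
As $\|R_e\|\leq1$, \eqref{eq:small} yields
\[
\|(\cC-i)^{-1}f-R_ef\|\leq(1+m+c)\,\eps X\leq2(1+m)(1+m+c)\,\eps\|f\| .
\]
This is the claim, because $VR_eV^{-1}=(\Done(m_e)-i)^{-1}\oplus0$.
\end{proof}

\begin{rem}
The order $\eps$ cannot be improved: for $\kappa=0$ and $m=0$, \eqref{eq:K} shows that the norm in Theorem~\ref{thm:thin} equals $(1+\frac{\pi^2}{4\eps^2})^{-1/2}$. Hypothesis \ref{A} was needed only for the essential spectrum. For Theorems~\ref{thm:thin} and~\ref{thm:mass}, boundedness of $\kappa$ can replace it.
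\end{rem}

\begin{rem}
Two points may help in comparing with the arXiv version of \cite{BBKO}. First, the eigenvalues of $\cT_0$ are listed there as $\pm k\pi/4$ with $k\geq1$, whereas only odd $k$ occur. This does not affect the statement of the theorem. Second, the technical lemma mentioned in the introduction bounds $\|(A+m\sigma_3)u\|$ by $\|(K+m\sigma_3)u\|$ plus a multiple of $\|u\|$. We did not need it, but it follows for every $\eps$ from \eqref{eq:key}:
\[
\|(A+m\sigma_3)u\|\leq\|Ku\|+m\|u\|\leq\|(K+m\sigma_3)u\|+2m\|u\|.
\]
\end{rem}

\section{Non-relativistic limit}\label{sec:mass}

In this section $\eps$ is fixed, $D:=-i\sigma\cdot\nabla$, and the subscript $\partial$ refers to $L^2(\partial\Omega_\eps,\C^2)$. We have $D^2=-\Delta$ and Green's formula
\begin{equation}\label{eq:green}
\langle D\psi,\phi\rangle-\langle\psi,D\phi\rangle=\langle-i(\sigma\cdot\nu_\eps)\psi,\phi\rangle_\partial,\qquad\psi,\phi\in H^1(\Omega_\eps,\C^2).
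\end{equation}
We also need the usual regularity for the Dirichlet problem: there is $C>0$ such that, for every $f\in L^2(\Omega_\eps,\C^2)$, the function $v:=(\cL+1)^{-1}f$ satisfies
\begin{equation}\label{eq:reg}
v\in H^2(\Omega_\eps,\C^2)\cap H^1_0(\Omega_\eps,\C^2),\qquad\|Dv\|_\partial^2\leq C\|f\|^2 .
\end{equation}
The unboundedness of $\Omega_\eps$ causes no difficulty here. Indeed, $\|v\|_{H^1}\leq\|f\|$, and in the coordinates $(s,t)$
\[
-\partial_s(g^{-1}\partial_sv)-\eps^{-2}\partial_t(g\,\partial_tv)=g(f-v)\quad\text{in }\Str .
\]
This equation is uniformly elliptic and its coefficients have bounded gradients. Difference quotients in $s$, as in \cite[\S6.3.2]{Evans} but with no cut-off, bound $\|\partial_sv\|_{H^1}$ by a multiple of $\|f\|$. The equation then bounds $\|\partial_t^2v\|$, and the trace inequality in $\Str$ gives \eqref{eq:reg}.

\begin{proof}[Proof of Theorem~\ref{thm:mass}]
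\textbf{Step 1: the form.}
For $\psi\in\dom\cD_\Gamma(\eps,m)$, take $\phi=\sigma_3\psi$ in \eqref{eq:green}. Since $D\sigma_3=-\sigma_3D$, the boundary condition gives $2\operatorname{Re}\langle D\psi,\sigma_3\psi\rangle=\|\psi\|_\partial^2$. Expanding $\|D\psi+m\sigma_3\psi\|^2$ and polarizing, we find that the form of $H_m+1$ is
\[
b(\psi,\phi)=\langle D\psi,D\phi\rangle+m\langle\psi,\phi\rangle_\partial+\langle\psi,\phi\rangle,\qquad\dom b=\dom\cD_\Gamma(\eps,m)\supset H_0^1(\Omega_\eps,\C^2).
\]
In particular $H_m\geq0$.

\textbf{Step 2: the resolvents.}
Let $u:=(H_m+1)^{-1}f$, $v:=(\cL+1)^{-1}f$ and $w:=u-v$. For $\phi\in\dom b$ we have $b(u,\phi)=\langle f,\phi\rangle$. Computing $b(v,\phi)$ by \eqref{eq:green} with $\psi=Dv$ and subtracting, we obtain
\[
b(w,\phi)=\langle-i(\sigma\cdot\nu_\eps)Dv,\phi\rangle_\partial .
\]
The choice $\phi=v$ gives $b(w,v)=0$, whence $\langle f,w\rangle=b(u,w)=b(w,w)$. The choice $\phi=w$ gives
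\[
b(w,w)\leq\|Dv\|_\partial\|w\|_\partial\leq(C/m)^{1/2}\,\|f\|\,b(w,w)^{1/2}.
\]
Thus $0\leq\langle f,w\rangle\leq C\|f\|^2/m$, which is \eqref{eq:massres}.

\textbf{Step 3: the min-max values.}
By the spectral theorem, $\mu_n(H)$ is the infimum of those $x$ for which the spectral projector of $H$ onto $(-\infty,x]$ has rank at least $n$. For $H\geq0$ it follows that $\mu_n(-(H+1)^{-1})=-(1+\mu_n(H))^{-1}$. Min-max values are monotone in the operator, so \eqref{eq:massres} implies
\[
0\leq\frac1{1+\mu_n(H_m)}-\frac1{1+\mu_n(\cL)}\leq\frac Cm .
\]
The first inequality gives $\mu_n(H_m)\leq\mu_n(\cL)$. Clearing denominators in the second then gives \eqref{eq:massmu}.
\end{proof}

\end{document}
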